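# A short proof of partial regularity for harmonic maps into spheres at a singular or degenerate free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the Moser–Roberts partial regularity theorem for stationary sphere-valued critical points of $\int d^\beta|Dv|^2$, where $d$ is the distance to a free boundary and $-1<\beta<1$. We differentiate a mollification of the map with respect to its radius and estimate the derivative by Cauchy–Schwarz and Fubini. This gives decay of the mean oscillation directly. Interior and boundary points are treated together, and no regularity theorem, linear or nonlinear, is assumed.

## 1. Introduction

Let $(\mathcal M,g)$ be a smooth Riemannian manifold of dimension $m\ge3$ with smooth nonempty boundary, not necessarily complete. Let $d=\operatorname{dist}(\cdot,\partial\mathcal M)$, let $\beta\in(-1,1)$, and put
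$$E_\beta(v)=\frac12\int_{\mathcal M}d^\beta|Dv|_g^2\,\mathrm{dvol}_g .$$
This is the Dirichlet energy of the metric $d^\alpha g$, where $\beta=\alpha(m-2)/2$.

Let $v\in W^{1,2}_{\rm loc}(\operatorname{int}\mathcal M;\mathbb S^{n-1})$ have finite energy on compact subsets of $\mathcal M$. We call $v$ *weakly stationary harmonic with free boundary data* if it is critical for $E_\beta$ under both of the following variations:

- $(v+\tau\zeta)/|v+\tau\zeta|$, where $\zeta\in C_c^\infty(\mathcal M;\mathbb R^n)$;
- $v\circ\Phi_\tau$, where $\Phi_\tau$ is a smooth, compactly supported family of diffeomorphisms of $\mathcal M$ with $\Phi_0=\mathrm{id}$.

In both cases the support may meet $\partial\mathcal M$.

**Theorem.** *Let $v:\mathcal M\to\mathbb S^{n-1}$ be weakly stationary harmonic with free boundary data, and let $0<\gamma<1$. There is a closed set $\Sigma\subset\mathcal M$ such that $v\in C^{0,\gamma}_{\rm loc}(\mathcal M\setminus\Sigma)$ and*
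$$\mathscr H^{m-2}(\Sigma\cap\operatorname{int}\mathcal M)=0,\qquad \mathscr H^{m+\beta-2}(\Sigma\cap\partial\mathcal M)=0 .$$

### Previous work

The theorem, with some exponent $\gamma$, is due to Moser and Roberts [MR, Theorem 1.1]. (Its restatement as Theorem 9.2 of the arXiv version interchanges the two dimensions. The proof there gives the ones above.) The interior statement is due to Evans [E], following Hélein [H], and to Bethuel [B] for general targets. Scheven [S] treated free boundaries with $\beta=0$, and Roberts [R] treated minimisers of $E_\beta$ on a half-space.

For $\beta\ne0$, the proof in [MR] is the only one I know. It establishes a weighted div–curl estimate in the Hardy space and derives a Caccioppoli inequality by $\mathcal H^1$–BMO duality. It combines this with a blow-up argument based on the Fabes–Kenig–Serapioni theory of degenerate equations, and it quotes the interior theory. Recent work on a related weighted parabolic problem [DHSW] also uses $\mathcal H^1$–BMO duality.

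Without the weight, there are proofs for spheres that avoid Hardy spaces; see Hajłasz–Strzelecki [HS], Chang–Wang–Yang [CWY] and, in dimension two, Di Fratta [D]. The simplest I know is [CWY]. It uses harmonic replacement, $W^{1,q}$ estimates with $q<2$, and the Sobolev and John–Nirenberg inequalities.

### What is new

The contribution is the proof, in particular Lemma 3. For a suitable mollification $v_t$ at radius $t$, the equation gives, locally,
$$\|\partial_tv_t\|_{L^2}\le C\,[v]_{\rm BMO}\|\nabla v\|_{L^2},\qquad\text{hence}\qquad \|v-v_r\|_{L^2}\le Cr\,[v]_{\rm BMO}\|\nabla v\|_{L^2}.$$
Also $|\nabla v_r|\le C[v]_{\rm BMO}/r$. So the mean oscillation decays wherever the scaled energy is small.

The proof uses no Hardy spaces, maximal functions, Muckenhoupt theory, blow-up or elliptic estimates. It needs no Poincaré, Sobolev or John–Nirenberg inequality, and it reproves the interior theorem. It also gives every exponent $\gamma<1$. Beyond calculus and basic real analysis, we quote only the following standard consequence of Vitali's covering lemma [EG, §2.4.3].

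**Density lemma.** *If $f\in L^1(\mathbb R^m)$ and $0\le p<m$, then $r^{-p}\int_{|y-x|<r}|f|\,dy\to0$ as $r\to0$ for $\mathscr H^p$-almost every $x$.*

Several ingredients are known, and we prove them in full. Lemma 1 is the conservation law used in [H], with a constant subtracted as in [CWY]. The idea of iterating a BMO seminorm is also from [CWY]. The mollifier is built from the Delsarte–Levitan generalised translation [L]. Lemma 4 is the usual monotonicity argument [P, R, MR], and the passage to Hölder continuity is Campanato's [C].

## 2. The local setting

Put $H=\{x\in\mathbb R^m:x_m\ge0\}$, $d\mu=x_m^\beta\,dx$ and $N=m+\beta$. For $x\in H$ let $B(x,r)=\{y\in H:|y-x|<r\}$, and write $\langle f\rangle_{x,r}$ for the $\mu$-average of $f$ over $B(x,r)$. Considering $x_m\ge2r$ and $x_m<2r$ separately gives
$$\mu(B(x,r))\asymp r^m(r+x_m)^\beta. \tag{1}$$
In particular, intersecting balls of comparable radii have comparable measures.

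Every point of $\mathcal M$ has a chart onto a bounded, relatively open set $U\subset H$ in which the energy is finite and equals $\frac12\int_U e\,d\mu$, where
$$e=a^{ij}\partial_iv\cdot\partial_jv,\qquad a^{ij}=(d/x_m)^\beta\sqrt{\det g}\;g^{ij},$$
and $a$ is symmetric, Lipschitz and uniformly positive definite. At a boundary point take Fermi coordinates, so that $x_m=d$. At an interior point take a small chart with image in $\{x_m>1\}$.

Fix such a chart. Constants $C$ depend only on $m,n,\beta$, the diameter of $U$, and the ellipticity and Lipschitz bounds for $a$. Repeated indices $i,j,k$ are summed.

### The equations

The first kind of variation gives
$$\int a^{ij}\partial_i\zeta\cdot\partial_jv\,d\mu=\int e\;v\cdot\zeta\,d\mu\qquad\text{for }\zeta\in C_c^\infty(U;\mathbb R^n). \tag{2}$$
Let $\xi\in C_c^\infty(U;\mathbb R^m)$ satisfy $\xi_m=0$ on $\{x_m=0\}$. Changing variables in the energy of $v\circ(\mathrm{id}+\tau\xi)^{-1}$ and differentiating at $\tau=0$ gives
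$$\int\Big[\Big(\operatorname{div}\xi+\beta\frac{\xi_m}{x_m}\Big)e-2a^{ij}\,\partial_i\xi_k\,\partial_kv\cdot\partial_jv+\xi_k\,\partial_ka^{ij}\,\partial_iv\cdot\partial_jv\Big]d\mu=0. \tag{3}$$

Equation (2) extends to bounded, compactly supported $\zeta$ with $\nabla\zeta\in L^2(\mu)$. To see this, put $f^h(x)=\int f(x+hy)\chi(y)\,dy$, where $\chi\in C_c^\infty((0,1)^m)$ is a probability density. Jensen's inequality and the bound $h^{-1}\int_{(x_m-h)_+}^{x_m}\tau^\beta d\tau\le Cx_m^\beta$ show that $f\mapsto f^h$ is bounded on $L^2(\mu)$, uniformly in $h$. Hence $\nabla\zeta^h\to\nabla\zeta$ in $L^2(\mu)$, while $\zeta^h\to\zeta$ boundedly almost everywhere.

### Three quantities

For balls contained in $U$, define
$$\Theta(x,r)=r\,\big\langle|\nabla v|^2\big\rangle_{x,r}^{1/2},\qquad \omega(x,r)=\min_{c\in\mathbb R^n}\big\langle|v-c|^2\big\rangle_{x,r}^{1/2},$$
$$\omega^*(z,r)=r+\sup\{\omega(x,t):\ x\in H,\ t>0,\ |x-z|+t\le r\}.$$
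The minimum is attained at $c=\langle v\rangle_{x,r}$. Since $|v|=1$, we have $\omega^*(z,r)\le r+1$. By (1), the values of $\Theta$ and $\omega$ on a ball are at most $C$ times their values on any ball of comparable radius that contains it.

### Normalisation

Given $z\in U$, Gram–Schmidt provides a matrix $S$ with last row $(0,\dots,0,1)$ and $Sa(z)S^T=a^{mm}(z)I$. We have $\|S^{\pm1}\|\le\kappa$, with $\kappa$ depending only on the ellipticity bounds. The map $x\mapsto Sx$ preserves $x_m$ and multiplies $\mu$ by a constant. So $\tilde v=v\circ S^{-1}$ satisfies (2) and (3) with coefficients $\tilde a(Sx)=Sa(x)S^T/a^{mm}(z)$, and $\tilde a(Sz)=I$. By (1), each $Q\in\{\Theta,\omega,\omega^*\}$ satisfies
$$Q(x,t)\le C\tilde Q(Sx,\kappa t),\qquad \tilde Q(Sx,t)\le CQ(x,\kappa t).$$

Lemmas 3 and 4 bound a quantity on $B(z,t)$ by quantities on $B(z,r)$, where $t\le r$. They are trivial for $t\ge r/\kappa^2$. Otherwise they follow from the same statements for $\tilde v$ with radii $\kappa t$ and $r/\kappa$. In proving them we may therefore assume $a(z)=I$.

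## 3. Decay of the oscillation

This section does not use (3).

**Lemma 1.** *For all $\varphi\in C_c^\infty(U)$ and $c\in\mathbb R^n$,*
$$\Big|\int a^{ij}\partial_i\varphi\,\partial_jv\,d\mu\Big|\le C\int|\nabla\varphi|\,|v-c|\,|\nabla v|\,d\mu .$$

*Proof.* For $b\in\mathbb R^n$, take $\zeta=\varphi\,[(c\cdot v)b-(b\cdot v)c]$ in (2). Then $v\cdot\zeta=0$, and the terms without $\nabla\varphi$ cancel because $a$ is symmetric. Since $b$ is arbitrary,
$$\int a^{ij}\partial_i\varphi\,\big[(c\cdot v)\partial_jv-(c\cdot\partial_jv)v\big]\,d\mu=0 .$$
Using $|v|=1$ and $v\cdot\partial_jv=0$, we deduce
$$\int a^{ij}\partial_i\varphi\,\partial_jv\,d\mu=\int a^{ij}\partial_i\varphi\,\big[((v-c)\cdot v)\,\partial_jv-((v-c)\cdot\partial_jv)\,v\big]\,d\mu .\qquad\square$$

On $\mathbb R^m$, the derivative of a radial mollifier with respect to its radius is the Laplacian of a compactly supported function. The next lemma is the analogue for $(H,\mu)$.

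**Lemma 2.** *There are smooth functions $K_t(x,y)$ and $\Psi_t(x,y)$ of $(t,x,y)\in(0,\infty)\times H\times H$, compactly supported in $B(x,t)$ as functions of $y$, with the following properties.*

*(a) For bounded $u$ with $\nabla u\in L^2(B(x,t),\mu)$,*
$$\partial_t\int K_t(x,y)u(y)\,d\mu(y)=\int\nabla_y\Psi_t(x,y)\cdot\nabla u(y)\,d\mu(y).$$

*(b) $\int K_t(x,y)\,d\mu(y)=1$.*

*(c) $|K_t|+t|\nabla_xK_t|+|\nabla_y\Psi_t|\le C/\mu(B(x,t))$.*

*Proof.* For $s\in[-1,1]$ and smooth $f=f(s)$, put
$$\rho=|x-y|^2+2(1-s)x_my_m,\qquad \Lambda[f]=\int_{-1}^1\big((\beta+1)f+sf'\big)(1-s^2)^{\beta/2}\,ds .$$
Fix a smooth nondecreasing function $\psi$ on $\mathbb R$ with $\psi(0)<0$ and $\psi=0$ on $[\frac12,\infty)$. With $\Lambda$ acting in the variable $s$, define
$$K_t=t^{-N}\Lambda\big[\psi'(\rho/t^2)\big],\qquad \Psi_t=\tfrac12t^{1-N}\Lambda\big[\psi(\rho/t^2)\big].$$
(For $\beta=0$ we have $\Lambda[f]=f(1)+f(-1)$, so $K_t$ is a radial mollifier plus its mirror image.) The support property holds because $\rho\ge|x-y|^2$ on $H\times H$. The formulas define smooth functions of $x,y\in\mathbb R^m$, and the substitution $s\mapsto-s$ shows that they are even in $y_m$.

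(a) Let $L=y_m^{-\beta}\operatorname{div}_y(y_m^\beta\nabla_y\,\cdot\,)$. We have
$$|\nabla_y\rho|^2=4\rho-4(1-s^2)x_m^2,\qquad L\rho=2N-2\beta s\frac{x_m}{y_m},\qquad\partial_s\rho=-2x_my_m .$$
So for smooth $F$, with $f(s)=F'(\rho)$,
$$L\big(F(\rho)\big)=4\rho F''(\rho)+2NF'(\rho)+\frac{2x_m}{y_m}\big((1-s^2)f'-\beta sf\big).$$
The functional $\Lambda$ annihilates the last term, since
$$\Lambda\big[(1-s^2)f'-\beta sf\big]=\int_{-1}^1\frac{d}{ds}\Big((1-s^2)^{1+\beta/2}(sf'+\beta f)\Big)ds=0 .$$
Taking $F(\rho)=\psi(\rho/t^2)$ and writing $\sigma=\rho/t^2$, we obtain
$$L\Psi_t=t^{-N-1}\Lambda\big[2\sigma\psi''(\sigma)+N\psi'(\sigma)\big]=-\partial_tK_t .$$
Multiply by $u$ and integrate by parts with respect to $\mu$ over $\{y_m>\delta\}$. Evenness gives $\partial_{y_m}\Psi_t=O(y_m)$, so the boundary term is $O(\delta^{1+\beta})$. Letting $\delta\to0$ proves (a).

(b) By (a) with $u=1$, the integral does not depend on $t$. By scaling it equals $\int K_1(x/t,y)\,d\mu(y)$. As $t\to\infty$ this tends to $\Lambda[1]\int\psi'(|y|^2)\,d\mu(y)$, a positive number independent of $x$. Divide $\psi$ by this number.

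(c) By scaling we may take $t=1$. By (1), it suffices to bound
$$\Lambda[F(\rho)]=\int_{-1}^1\big\{(\beta+1)F(\rho)-2sx_my_mF'(\rho)\big\}(1-s^2)^{\beta/2}\,ds,\qquad F\in\{\psi,\psi'\},$$
and its first derivatives in $x$ and $y$ by $C(1+x_m)^{-\beta}$. Only the region $\rho<1$ contributes, and there $|x-y|<1$. The bound is therefore clear if $x_m\le2$.

If $x_m>2$, then in this region $x_m/2\le y_m\le2x_m$ and $1-s\le x_m^{-2}$, so $|\nabla_{x,y}\rho|\le C$. The expression in braces and its first derivatives are then $O(x_m^2)$, while
$$\int_{1-x_m^{-2}}^1(1-s^2)^{\beta/2}\,ds\le Cx_m^{-\beta-2}.\qquad\square$$

We come to the main estimate.

**Lemma 3.** *If $B(z,r)\subset U$ and $0<\theta\le1$, then*
$$\omega(z,\theta r)\le C\big(\theta+\theta^{-m}\Theta(z,r)\big)\,\omega^*(z,r).$$

*Proof.* We may assume $a(z)=I$ and $\theta\le\frac12$. Write $\omega^*=\omega^*(z,r)$ and $B=B(z,r/2)$. For $x\in B$ and $0<t\le r/2$, put
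$$v_t(x)=\int K_t(x,y)v(y)\,d\mu(y).$$
By Lemma 2(b),(c) and Lebesgue's differentiation theorem, $v_t\to v$ almost everywhere as $t\to0$.

Apply Lemma 2(a), and then Lemma 1 with $\varphi=\Psi_t(x,\cdot)$ and $c=\langle v\rangle_{x,t}$. Since $|a-I|\le Cr$ on $B(z,r)$, Lemma 2(c) and Cauchy–Schwarz give
$$|\partial_tv_t(x)|\le C\big\langle(|v-c|+r)\,|\nabla v|\big\rangle_{x,t}\le C\omega^*\big\langle|\nabla v|^2\big\rangle_{x,t}^{1/2}.$$
Square this and integrate over $x\in B$. Since $\mu(B(x,t))\asymp\mu(B(y,t))$ for $|x-y|<t$, Fubini's theorem gives
$$\|\partial_tv_t\|_{L^2(B,\mu)}\le C\omega^*\,\|\nabla v\|_{L^2(B(z,r),\mu)} .$$
Integrating over $0<t<r/2$, we get
$$\|v-v_{r/2}\|_{L^2(B,\mu)}\le C\omega^*\,\Theta(z,r)\,\mu(B(z,r))^{1/2}. \tag{4}$$

On the other hand, Lemma 2(b),(c) give, for $x\in B$,
$$|\nabla v_{r/2}(x)|=\Big|\int\nabla_xK_{r/2}(x,y)\big(v(y)-\langle v\rangle_{x,r/2}\big)\,d\mu(y)\Big|\le\frac{C\omega^*}{r}. \tag{5}$$
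Use the constant $v_{r/2}(z)$ in the definition of $\omega(z,\theta r)$. By (4) and (5),
$$\omega(z,\theta r)\le C\theta\,\omega^*+C\omega^*\,\Theta(z,r)\Big(\frac{\mu(B(z,r))}{\mu(B(z,\theta r))}\Big)^{1/2}.$$
By (1), the last factor is at most $C\theta^{-m}$. $\square$

## 4. Monotonicity

**Lemma 4.** *If $B(z,r)\subset U$ and $0<t\le r$, then $\Theta(z,t)\le C\,\Theta(z,r)$.*

*Proof.* By (1), the claim is trivial for $t\ge r/6$.

*Case 1: $z_m=0$ or $z_m\ge2r$.* Put $p=N-2$ if $z_m=0$, and $p=m-2$ otherwise. We may assume $a(z)=I$, since the normalisation preserves $z_m$ and decreases $r$.

Fix a smooth nonincreasing $\eta$ with $\eta=1$ on $[0,\frac12]$ and $\eta=0$ on $[\frac34,\infty)$. For $0<t\le r$ put
$$w=x-z,\qquad\phi=\eta(|w|/t),\qquad J(t)=\int\phi\,e\,d\mu .$$
Then $\partial_t\phi\ge0$ and $\nabla\phi=-t\,\partial_t\phi\;w/|w|^2$. The field $\xi=\phi w$ is admissible in (3), which becomes
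$$\begin{aligned}tJ'=(m-2)J&+\beta\int\frac{w_m}{x_m}\,\phi\,e\,d\mu+2\int t\,\partial_t\phi\;\frac{a^{ij}w_iw_k}{|w|^2}\,\partial_kv\cdot\partial_jv\,d\mu\\&+\int\phi\,w_k\,\partial_ka^{ij}\,\partial_iv\cdot\partial_jv\,d\mu .\end{aligned}$$
We bound the three integral terms from below.

- The first equals $\beta J$ if $z_m=0$. If $z_m\ge2r$, it is at least $-(t/r)J$.
- The second would be nonnegative with $I$ in place of $a$. Since $|a-I|\le Ct$ on $B(z,t)$, it is at least $-Ct^2J'$.
- The third is at least $-CtJ$.

Since $r\le\operatorname{diam}U$, we obtain $(1+Ct/r)\,tJ'\ge(p-Ct/r)J$. Hence $tJ'\ge(p-C't/r)J$ for another constant $C'$, so $\exp(C't/r)\,t^{-p}J(t)$ is nondecreasing on $(0,r]$. For $t\le r/2$ it follows that
$$\int_{B(z,t)}e\,d\mu\le J(2t)\le C\Big(\frac tr\Big)^pJ(r)\le C\Big(\frac tr\Big)^p\int_{B(z,r)}e\,d\mu .$$
This is the claim, because $\mu(B(z,t))\asymp(t/r)^{p+2}\mu(B(z,r))$ by (1).

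*Case 2: $z_m\le2t$.* We may assume $t<r/6$. With $\bar z=(z_1,\dots,z_{m-1},0)$, we have
$$B(z,t)\subset B(\bar z,3t)\subset B(\bar z,r/2)\subset B(z,r).$$
Apply Case 1 to the middle inclusion and (1) to the other two.

*Case 3: $2t<z_m<2r$.* Cases 1 and 2 give $\Theta(z,t)\le C\Theta(z,z_m/2)\le C\Theta(z,r)$. $\square$

## 5. Proof of the theorem

Constants may now depend on $\gamma$ as well. Let $C_0$ be the constant of Lemma 3. Choose first $\theta\in(0,1)$ and then $\varepsilon>0$ so small that
$$\theta+C_0(\theta+\theta^{-m}\varepsilon)\le\theta^\gamma .$$
Suppose that $x_0\in U$ satisfies
$$\lim_{r\to0}\Theta(x_0,r)=0. \tag{6}$$
Steps 1 and 2 show that $v$ is $\gamma$-Hölder near $x_0$.

**Step 1: iteration.** Fix a sufficiently small $R>0$. By Lemma 4 and (6),
$$\Theta(x,t)\le C\Theta(x,2R)\le C\Theta(x_0,4R)\le\varepsilon\qquad\text{whenever }|x-x_0|+t\le2R .$$
Let $z\in B(x_0,R)$ and $r\le R$. If $|x-z|+t\le\theta r$, then $|x-z|+t/\theta\le r$. Hence $\Theta(x,t/\theta)\le\varepsilon$ and $\omega^*(x,t/\theta)\le\omega^*(z,r)$. Apply Lemma 3 on $B(x,t/\theta)$ and take the supremum over all such $(x,t)$:
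$$\omega^*(z,\theta r)\le\theta r+C_0(\theta+\theta^{-m}\varepsilon)\,\omega^*(z,r)\le\theta^\gamma\omega^*(z,r).$$
The function $\omega^*(z,\cdot)$ is nondecreasing, and $\omega^*(z,R)\le R+1$. So iteration gives, with $A=(R+1)(\theta R)^{-\gamma}$,
$$\omega(z,r)\le Ar^\gamma\qquad\text{for all }z\in B(x_0,R),\ r\le R .$$

**Step 2: Hölder continuity.** Let $x,y\in B(x_0,R/4)$ and $|x-y|\le r\le R/2$. Then $B(y,r)\subset B(x,2r)$, so
$$|\langle v\rangle_{y,r}-\langle v\rangle_{x,2r}|\le C\omega(x,2r)\le CAr^\gamma . \tag{7}$$
Taking $y=x$ and summing over dyadic radii gives $|v(x)-\langle v\rangle_{x,r}|\le CAr^\gamma$ for $r\le R$, at each Lebesgue point $x$ with $x_m>0$. For two such points, (7) with $r=|x-y|$ now gives
$$|v(x)-v(y)|\le CA|x-y|^\gamma .$$
Thus $v$ has a $C^{0,\gamma}$ representative on $B(x_0,R/4)$, up to and including $\{x_m=0\}$.

**Step 3: the singular set.** Let $\Sigma$ be the set of points of $\mathcal M$ with no neighbourhood on which $v$ has a $C^{0,\gamma}$ representative. Then $\Sigma$ is closed and $v\in C^{0,\gamma}_{\rm loc}(\mathcal M\setminus\Sigma)$. By Steps 1 and 2, condition (6) fails at every point of $\Sigma$ in the chart.

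Put $f=x_m^\beta|\nabla v|^2\mathbf 1_U\in L^1(\mathbb R^m)$. By (1), condition (6) is equivalent to
$$r^{-p}\int_{|y-x_0|<r}f\,dy\to0\qquad(r\to0),$$
with $p=m-2$ at interior points and $p=m+\beta-2$ at boundary points. Both exponents lie in $(0,m)$. By the density lemma, within the chart the interior part of $\Sigma$ is $\mathscr H^{m-2}$-null and its boundary part is $\mathscr H^{m+\beta-2}$-null. The charts are locally bi-Lipschitz, and countably many of them cover $\mathcal M$. This proves the theorem. $\blacksquare$
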